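\documentclass[amsmath,twocolumn,prl,aps]{revtex4-1}
\usepackage{amsfonts,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\EE}{\mathsf{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{A localization proximity effect for all times, at arbitrarily weak disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a clean interacting chain of fermions (the bath), coupled by an on-site interaction to a disordered chain (the system). Perturbative arguments and numerics have suggested that a strongly localized system can localize the bath. We prove that in the limit of infinite coupling the particles of both species are localized, even if the system is not localized to begin with. At any finite nonzero temperature, for any hopping and interaction strengths, and for arbitrarily weak disorder, the number of particles transferred across a bond has an exponential tail, uniformly in time and system size. The dc particle conductivity vanishes, and the densities can be dressed into quasi-local integrals of motion. The bound on the transfer survives coupling to an external heat reservoir. When bound pairs are present, the results extend to chains with no disorder at all. The mechanism is that the order of the particles is conserved, and carries a thermal imprint of the environment from which their positions can be reconstructed.
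\end{abstract}
\maketitle

Disorder can stop the motion of quantum particles \cite{Anderson}, and it has been argued to do so even at finite density and in the presence of interactions \cite{BAA}. Whether such many body localization (MBL) lasts forever in an infinite system is a delicate question, because rare thermal regions may act as baths \cite{avalanche}. The rigorous results for chains include localization under an assumption on level statistics \cite{Imbrie}, the absence of normal conduction at strong disorder \cite{DGHP}, and localization in fixed energy intervals, which have zero energy density \cite{EK}. See \cite{Huveneers} for a recent account.

Nandkishore proposed that a strongly localized system can instead localize a bath of comparable size \cite{N}. In the most far reaching version of this `proximity effect', the coupling $G$ is sent to infinity and the parameters of the bath are arbitrary. The argument is heuristic. It assumes that the system is already strongly localized, and it leaves open the role of an exchange process that costs no coupling energy. Later numerical work found signs of the effect in some regimes and delocalization in others \cite{Hyatt,Brighi}, and an experiment observed delocalization by the bath \cite{Rubio}. The evidence in favor comes from finite sizes or finite times.

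In this Letter we prove a proximity effect for the one dimensional model of \cite{N} at $G=\infty$. It holds for all times, uniformly in system size, at finite energy density, and with the exchange process included. No assumption is made about the spectrum, and the proof uses no expansion in the hopping, the interactions or the disorder. In particular, the hypothesis that the system is strongly localized turns out to be unnecessary. Any amount of disorder suffices, and in the presence of bound pairs two \emph{clean} species can localize each other. What is localized is the particles: we make no claim about energy or entanglement.

We consider an open chain of $L$ sites with two species of spinless fermions, $c$ and $d$. The Hamiltonian is $H=H_c+H_d+G\sum_x n^c_xn^d_x$, where
\begin{align}
H_c&=\sum_x t_c(c^\dag_xc_{x+1}+{\rm h.c.})+Un^c_xn^c_{x+1}+\epsilon_xn^c_x,\nonumber\\
H_d&=\sum_x t_d(d^\dag_xd_{x+1}+{\rm h.c.})+\lambda n^d_xn^d_{x+1}.
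\end{align}
This is model II of \cite{N}. The bath $d$ and the coupling are both free of disorder.

{\bf {\it The strong coupling limit:}} Each site is in a state $\eta_x\in\{0,c,d,2\}$, where $2$ denotes a bound pair. We call $c$ and $d$ \emph{singlons}, and $0$ and $2$ \emph{spacers}. Let $\cN_a$ count the sites in state $a$. As $G\to\infty$ at fixed $L$ and $t$, $e^{iG\cN_2t}e^{-iHt}\to e^{-iH_\infty t}$, where $H_\infty$ is the part of $H_c+H_d$ that commutes with $\cN_2$. The hops that remain are
\begin{equation}
c0\leftrightarrow0c,\quad d2\leftrightarrow 2d,\quad d0\leftrightarrow0d,\quad c2\leftrightarrow2c .
\label{moves}
\end{equation}
The first two have amplitude $t_c$ and the last two $t_d$. The last is the exchange process mentioned above.

Every move swaps a singlon with a spacer. The sequence of singlon labels, read from left to right, is therefore conserved, and so is the sequence of spacer labels \cite{Peres,Rakovszky}. We call these sequences the two \emph{words}, and the configurations with given words a \emph{sector}.

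This constraint alone does not localize. The swaps connect all interleavings of the two words, so a sector allows an extensive transfer of particles. For example, without disorder or pairs, and with $t_c=t_d$ and $U=\lambda=0$, the singlons move as free fermions \cite{Ogata}.

We work in the equilibrium state
\begin{equation}
\rho=Z^{-1}z_c^{\cN_c}z_d^{\cN_d}z_2^{\cN_2}e^{-\beta H_\infty},
\label{rho}
\end{equation}
with $0<\beta<\infty$, $z_c,z_d>0$ and $z_2\ge0$. The choice $z_2=0$ is the $G\to+\infty$ limit of the Gibbs state of $H$, and $z_2>0$ gives a finite density of bound pairs. We write $\langle\cdot\rangle$ for the expectation in $\rho$, and an overline for the disorder average. We treat two cases.

{\it (A) Arbitrarily weak disorder.} The $\epsilon_x$ are independent and identically distributed, with a bounded support that contains infinitely many points. An example is a box of any width $W>0$. All other parameters are arbitrary.

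{\it (B) No disorder.} Here $\epsilon_x=0$ and $z_2>0$. Either $U\ne\lambda$, or $U=\lambda=0$ and $|t_c|\neq|t_d|$. At fixed couplings and fugacities, $\beta$ avoids an exceptional set that has finitely many points in each bounded interval.

{\bf {\it Localization of both species:}} Fix either species, and let $N_x$ be the number of its fermions on sites $1,\dots,x$.

{\it Theorem.} In cases (A) and (B) there are finite constants $C,\xi$, independent of $L$, and operators $D_x$ $(0\le x\le L)$, diagonal in the occupation basis, with the following properties.

(i) $N_x+D_x$ is constant on each sector. In particular it commutes with $H_\infty$.

(ii) $\overline{\langle e^{|D_x|/\xi}\rangle}\le C$.

(iii) For every $r\geq 1$ there is a diagonal operator $D_x^{(r)}$, depending only on the sites within distance $r$ of $x$, with $\overline{\langle(D_x-D_x^{(r)})^2\rangle}\le Ce^{-r/\xi}$.

Thus $N_x$, whose thermal fluctuations grow as $\sqrt x$, differs from a conserved quantity by a quasi-local operator of order one. The proof is in the Supplement. We first derive the consequences, letting $C$ change from line to line.

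{\it Bounded transfer, even with a reservoir.} Let $\mathcal E$ be any quantum channel that fixes $\rho$ and whose Kraus operators commute with the sector projectors. Unitary evolution for any time is an example. So is the weak coupling (Davies) evolution with a reservoir at inverse temperature $\beta$ coupled to the local densities. We measure $N_x$, apply $\mathcal E$, and measure $N_x$ again. The outcomes $\nu,\nu'$ have probability $\Tr[P_{\nu'}\mathcal E(P_\nu\rho P_\nu)]$, where $P_\nu$ are the spectral projectors of $N_x$. Then
\begin{equation}
\overline{\sup_{\mathcal E}\,{\rm Prob}\big(|\nu-\nu'|\ge r\big)}\le Ce^{-r/2\xi}.
\label{fcs}
\end{equation}

To see this, note that the sector never changes. By (i), $|\nu-\nu'|\ge r$ then requires $|D_x|\ge r/2$ at one of the two measurements. Let $\rho'$ be the product of the equilibrium states of the two pieces obtained by cutting the chain after site $x$. It commutes with $N_x$, and $\kappa^{-1}\rho'\le\rho\le\kappa\rho'$ for a constant $\kappa$, by Eq.~(\ref{cut}) below. Hence $\sum_\nu P_\nu\rho P_\nu\le\kappa^2\rho$, and this inequality survives $\mathcal E$. The probability in (\ref{fcs}) is therefore at most $(1+\kappa^2)\langle\mathbf 1[|D_x|\ge r/2]\rangle$, and (ii) finishes the argument.

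An initial state bounded by $K\rho$ obeys the same bound with an extra factor $K$. Since (\ref{fcs}) holds with a reservoir attached to every site, it does not rely on the absence of thermal regions.

{\it Vanishing conductivity.} By (i), the current through the bond $(x,x+1)$ is $-\dot N_x=\dot D_x$. The total current is thus $J=\dot{\mathcal D}$, with $\mathcal D=\sum_xD_x$. We show in the Supplement that $\overline{\langle(\mathcal D-\mathcal D_0)^2\rangle}\le CL$ for a suitable number $\mathcal D_0$. Since $\rho$ is stationary,
\begin{equation}
\frac1L\,\overline{\sup_t\Big\langle\Big(\int_0^tJ(s)\,ds\Big)^2\Big\rangle}\le 4C .
\label{kubo}
\end{equation}
In a diffusive conductor the left side, without the supremum, grows as $2\sigma t/\beta$. Equation (\ref{kubo}) gives $\sigma=0$, and it also excludes subdiffusive growth of any kind.

{\it Integrals of motion and memory.} The dressed occupations $Q_x=n_x+D_x-D_{x-1}$ commute with $H_\infty$ and with each other. They are quasi-local in the sense of (iii).

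They also preserve the memory of density fluctuations. Let $N_I=N_y-N_x$ count the fermions in $I=(x,y]$. By (i), $\langle(N_I(t)-N_I)^2\rangle\le4\langle(D_y-D_x)^2\rangle$. The thermal variance of $N_I$ is at least $v|I|$, with $v>0$ (see Supplement). Hence
\begin{equation}
\overline{\inf_t\big[{\rm Re}\langle N_I(t)N_I\rangle-\langle N_I\rangle^2\big]}\ge v|I|-C .
\label{memory}
\end{equation}
Beyond a fixed length, a density fluctuation of the bath never relaxes.

Finally, choose the eigenstates of $H_\infty$ within sectors. In each of them $N_x$ and $D_x$ have the same variance. The eigenstate variance of $N_x$, averaged with the weights (\ref{rho}) and over disorder, is therefore bounded independently of $x$ and $L$.

{\bf {\it The mechanism:}} In equilibrium the $c$ fermions favor regions of low potential. The singlon word is thus a noisy and irregularly stretched copy of the potential. Because the word is conserved, this copy can never be rewritten. To move $j$ singlons across a bond is to slide the word by $j$ letters against the potential, which destroys the match between them. Such misaligned configurations have exponentially small weight in the stationary state $\rho$, and so they are unlikely at every time. In case (B) the spacer word plays the role of the potential.

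The proof makes this precise by reconstructing the correct alignment from the conserved data. First we show that the word and its environment have a nonzero integrated covariance $\Gamma$. We then use $\Gamma$ to build a test that recognizes a correctly aligned window. Combining many windows makes the error exponentially small, and $D_x$ measures the distance from the reconstructed alignment.

Several earlier ideas enter here. Rakovszky \emph{et al.} identified the letters of the word as `statistically localized' integrals of motion, spread over a length $\sqrt L$ in the bulk of the clean chain at infinite temperature \cite{Rakovszky}. Here the spread becomes finite. Cule and Hwa argued that a classical heteropolymer reptating through a random medium behaves as a directed polymer \cite{Cule}. The related inference problem, the planted directed polymer, was studied in \cite{Kim}. Our one-window test is modeled on the block test that Holden, Pemantle, Peres and Zhai used to align a random string with its image under deletions \cite{Holden}.

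Numerical work on impenetrable fermions found ergodic behavior in a weak random magnetic field, and MBL only in a strong one \cite{Bahovadinov}. There is no conflict, since our theorem allows each sector to be ergodic. Case (B) differs from the disorder-free localization of \cite{Smith} in that no degree of freedom is static.

{\it Conclusion:} We have proved that at infinite coupling a disordered chain localizes the particles of a clean interacting bath, for all times and at any finite nonzero temperature, however weak the disorder. The result is restricted to one dimension and to $G=\infty$, since at finite $G$ the words are only approximately conserved. It concerns equilibrium and states dominated by it. The operators $D_x$ are local in thermal mean square rather than in norm, and our bound on $\xi$ is not uniform as $\beta\to0$ or $W\to0$. The lifetime of the effect at finite $G$, and the dynamics of initial states whose words are unrelated to the potential, remain open.

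\onecolumngrid
\section{Supplement: Proof of the theorem}

Throughout, $C$ and $\gamma$ denote positive constants that depend only on the parameters of the model.

\subsection{1. Equilibrium estimates}

Order all $c$ modes before all $d$ modes. The hops (\ref{moves}) then carry no fermionic signs, and we have a nearest neighbor spin chain with four states per site (three if $z_2=0$). For an interval $I$, define $\rho_I\propto e^{-\cH_I}$ by (\ref{rho}) with only the terms inside $I$ retained. We use three published results. The first two hold for any nearest neighbor chain with bounded terms, without translation invariance, and with constants independent of $I$.

\begin{itemize}
\item[(F1)] \cite{Araki,Bluhm} Cut $I$ into adjacent intervals $I_1,I_2$, and set $\cH_0=\cH_{I_1}+\cH_{I_2}$ and $E=e^{-\cH_I/2}e^{\cH_0/2}$. Then $\|E^{\pm1}\|\le C$. Moreover $E$ is within $Ce^{-r}$, in norm, of an operator supported within distance $r$ of the cut.
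\item[(F2)] \cite[Theorem 1]{KK} If the supports of $A$ and $B$ are a distance $r$ apart, then $|\langle AB\rangle_I-\langle A\rangle_I\langle B\rangle_I|\le C\|A\|\|B\|e^{-\gamma\sqrt r}$, whatever the sizes of the supports.
\item[(F3)] \cite{Araki} For a translation invariant chain, the pressure and the infinite volume expectations of local observables are real analytic in the couplings.
\end{itemize}

Since $e^{-\cH_I}=e^{-\cH_0/2}E^\dag E\,e^{-\cH_0/2}$, (F1) gives a constant $\kappa\geq1$ with
\begin{equation}
\kappa^{-1}\rho_{I_1}\otimes\rho_{I_2}\le\rho_I\le\kappa\,\rho_{I_1}\otimes\rho_{I_2}.
\label{cut}
\end{equation}
Terms proportional to the $\cN_a$ cancel from $E$. Hence $\kappa$ does not depend on the fugacities, or on a constant shift of the potential.

Next let $A$ be supported in $I_1$, at distance $r$ from the cut. We have $\langle A\rangle_I=\langle E^\dag AE\rangle_0/\langle E^\dag E\rangle_0$, where $\langle\cdot\rangle_0$ refers to $\rho_{I_1}\otimes\rho_{I_2}$. Truncate $E$ at distance $r/2$, so that it commutes with $A$. Take the partial expectation over $I_2$, and apply (F2) in $I_1$. This gives
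\begin{equation}
|\langle A\rangle_I-\langle A\rangle_{I_1}|\le C\|A\|e^{-\gamma\sqrt r}.
\label{loc}
\end{equation}
The diagonal of $\rho_I$ therefore converges, as $I\to\mathbb Z$, to a probability measure $\mu_\epsilon$ on configurations. Let $\PP$ be the joint law of $\omega=(\epsilon_x,\eta_x)_{x\in\mathbb Z}$, with expectation $\EE$. It is translation invariant, and it has three further properties.

{\it Mixing.} If bounded local functions $X$ and $Y$ depend on sites $\le x$ and $\ge x+r$ respectively, then
\begin{equation}
|\EE XY-\EE X\,\EE Y|\le C\|X\|_\infty\|Y\|_\infty e^{-\gamma\sqrt r}.
\label{mix}
\end{equation}
At fixed $\epsilon$ this is (F2). By (\ref{loc}), $\mu_\epsilon(X)$ and $\mu_\epsilon(Y)$ are close to functions of the potentials on opposite sides of the midpoint, and these are independent. A pair of independent copies of $\omega$ also obeys (\ref{mix}), as one sees by applying it to each copy in turn.

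{\it Decoupling.} For $M$ disjoint finite intervals,
\begin{equation}
\text{joint law of $\omega$ on the intervals}\ \le\ \kappa^{4M}\times\text{product of its $M$ marginals}.
\label{dec}
\end{equation}
Indeed, isolating the intervals by (\ref{cut}) costs $\kappa^{2M}$. The isolated intervals remain independent after the disorder average, and each has a law at most $\kappa^2$ times the corresponding marginal of $\PP$.

{\it Density.} Isolate a single site by (\ref{cut}). This shows that each allowed state of that site has probability at least some $\pi_0>0$, conditionally on $\epsilon$ and on the other sites. Comparison with a binomial variable gives
\begin{equation}
\PP\big(\text{$r$ given consecutive sites hold fewer than $\pi_0r/2$ singlons, or fewer than $\pi_0r/2$ spacers}\big)\le Ce^{-\gamma r}.
\label{dens}
\end{equation}

\subsection{2. The word is correlated with its environment}

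Let $q$ be the probability that a site holds a singlon, and let $p=\PP(\eta_0=c)/q$. Define
\begin{equation}
F_x=\mathbf 1[\eta_x=c]-p\,\mathbf 1[\eta_x\in\{c,d\}].
\end{equation}
We compare $F_x$ with a second variable $F'_x$, which lives on a set of sites that we call \emph{carriers}, of density $q'$.

\begin{itemize}
\item In case (A) every site is a carrier. We take $F'_x=g(\epsilon_x,\dots,\epsilon_{x+m-1})$, where $g$ has mean zero and $|g|\le1$. We set $\theta=0$.
\item In case (B) the carriers are the spacers. We take $F'_x=\mathbf 1[\eta_x=2]-p'\mathbf 1[\eta_x\in\{0,2\}]$, with $p'=\PP(\eta_0=2)/q'$. We set $m=\theta=1$.
\end{itemize}
In both cases $\EE F_x=\EE F_x'=0$. The sum $\Gamma=\sum_x\EE[F_xF'_0]$ converges by (\ref{mix}).

\medskip\noindent
{\it Lemma 1.} In case (A), $m$ and $g$ can be chosen so that $\Gamma\ne0$. In case (B), $\Gamma\neq0$ for $\beta$ outside a set with finitely many points in each bounded interval.

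\medskip\noindent
{\it Proof in case (A).} Let $q(u)$ and $p(u)$ be the values of $q$ and $p$ in the constant potential $\epsilon_x\equiv u$. By (F3), $p(u)$ is real analytic. Isolating one site by (\ref{cut}), whose constant is independent of $u$, gives
\[
0<\frac{p(u)}{1-p(u)}\le\kappa^4\,\frac{z_c}{z_d}\,e^{-\beta u}.
\]
Thus $p(u)$ is not constant, and it takes the value $p$ only finitely often in a bounded interval. We can therefore pick $u$ in the support of the disorder with $\phi=q(u)\,(p(u)-p)\ne0$.

Set $\Phi_x=\mu_\epsilon(F_x)$. It has mean zero, and it equals $\phi$ in the constant potential $u$. Let $\Omega$ be the event that $|\epsilon_x-u|<\delta$ for all $0\le x<m$, and take $g=\mathbf 1_\Omega-\PP(\Omega)$. Then $\PP(\Omega)>0$ and
\[
\Gamma=\PP(\Omega)\sum_x\EE[\Phi_x\,|\,\Omega].
\]
Suppose $x$ lies at distance $r$ outside $[0,m)$. By (\ref{loc}), resampling the potential in $[0,m)$ changes $\Phi_x$ by at most $Ce^{-\gamma\sqrt r}$. These sites therefore contribute a total that is bounded independently of $m$.

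For the other sites we use (\ref{loc}) and the continuity of finite volume expectations in $\epsilon$. We can choose $r_1$, and then $\delta$, independently of $m$, so that on $\Omega$ we have $|\Phi_x-\phi|\le|\phi|/2$ whenever $r_1\le x<m-r_1$. Hence $\Gamma/(\phi\,\PP(\Omega))\ge m/2-C$, which is positive for large $m$.

\medskip\noindent
{\it Proof in case (B).} Up to constants, $\sum_xF_x$ and $\sum_xF_x'$ are linear combinations of the conserved numbers $\cN_a$. Their covariance per site is thus a mixed second derivative of $L^{-1}\ln Z$ with respect to the $\ln z_a$. By (F2) and (\ref{loc}), these derivatives converge, and they are locally uniformly bounded. So $\Gamma$ is the corresponding derivative of the pressure $f$. By (F3), $\Gamma$ is real analytic in $\beta\in\mathbb R$, and it suffices to show that it does not vanish identically.

The high temperature expansion gives $f=\ln(1+z_c+z_d+z_2)+s\,\EE_0V(\eta_0,\eta_1)+o(s)$, where $\EE_0$ refers to the product measure at $\beta=0$.
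\begin{itemize}
\item If $U\ne\lambda$, we take $s=\beta$ and $V=-Un^c_0n^c_1-\lambda n^d_0n^d_1$.
\item If $U=\lambda=0$, the first order vanishes. We take $s=\beta^2/2$, and $V$ is the squared amplitude of the move (\ref{moves}) available on the bond, or zero if there is none.
\end{itemize}
Now $F_xF'_x=0$, while $\EE_0F_x$ and $\EE_0F'_x$ are $O(s)$. The first term of $f$ therefore contributes $O(s^2)$ to $\Gamma$. The second contributes $2s\,\EE_0[F_0F_1'V]+o(s)$, so that
\begin{equation}
\Gamma=2s\,qq'\,p(1-p)\,p'(1-p')\,\big[V(c,2)-V(c,0)-V(d,2)+V(d,0)\big]+o(s).
\end{equation}
The bracket equals $\lambda-U$ in the first case and $2(t_d^2-t_c^2)$ in the second. It is nonzero by assumption. \hfill$\square$

\subsection{3. Recognizing one aligned window}

We work at the bond $(0,1)$. Number the singlons consecutively, so that the first one to the right of the bond has index $1$, and number the carriers in the same way. Let $a_k$ be the value of $F$ on singlon $k$, and $b_l$ the value of $F'$ on carrier $l$. A swap on any other bond leaves both sequences unchanged. A swap that moves a singlon leftwards across $(0,1)$ acts as
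\begin{equation}
a_k\to a_{k+1},\qquad b_l\to b_{l-\theta}.
\label{shift}
\end{equation}

Take a large integer $n$, and put $h=n^2$ and $\ell=n^3$. For a pair of indices $(k,l)$ define
\begin{equation}
S(k,l)=\sum_{i=1}^nA_iB_i,\qquad
A_i=\sum_{q(i-1)h<j\le qih}a_{k+j},\qquad
B_i=\sum_{q'(i-1)h<j\le q'ih}b_{l+j}.
\end{equation}
We call $(k,l)$ a \emph{match} if $S(k,l)/\Gamma\ge\ell/2$.

Let $k(y)$ and $l(y)$ be the indices of the last singlon and the last carrier at sites $\le y$. Put $\ell'=\lceil4\ell/\min(q,q')\rceil$. We use the following terms.
\begin{itemize}
\item A site $y$ is \emph{regular} if $(y,y+2\ell]$ holds at least $q\ell$ singlons and $q'\ell$ carriers.
\item A site $y$ is \emph{good} if it is regular, $(k(y),l(y))$ is a match, and $(y,y+\ell']$ holds at least $3\ell$ singlons and $3\ell$ carriers.
\item A pair $(y,y')$ is \emph{suspect} if one of its sites is not regular, or if $(k(y),l(y'))$ is a match.
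\end{itemize}
For $\ell\ge m$, goodness depends only on $\omega$ in $(y,y+\ell']$. Being suspect depends only on $\omega$ in the windows $J_y=(y,y+3\ell]$ and $J_{y'}$.

\medskip\noindent
{\it Lemma 2.} For all large $n$, a given site fails to be good with probability at most $\ell^{-3}$. If the two windows are taken from independent copies of $\omega$, a given pair is suspect with probability at most $\ell^{-3}$.

\medskip\noindent
{\it Proof.} Write $X\prec s$ if, for all $\delta,\alpha>0$ and large enough $n$, $\PP(|X|>n^\delta s)\le n^{-\alpha}$. Such bounds survive a union over polynomially many cases.

We first record a concentration estimate. Let $X_1,\dots,X_M$ be centered variables, with $M$ and $\|X_i\|_\infty$ bounded by a power of $n$. Suppose that $X_i$ depends on an interval $I_i$, and that each $I_i$ is within distance $(\ln n)^3$ of at most $K\le M$ of the intervals, counting itself. Then, for $s\geq1$,
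\begin{equation}
X_i\prec s\ \text{uniformly in $i$}\quad\Longrightarrow\quad\sum_iX_i\prec s\sqrt{MK}.
\label{conc}
\end{equation}
To prove this, expand $\EE(\sum_iX_i)^{2\nu}$ for a fixed integer $\nu$. Consider a term in which the interval of one factor is farther than $(\ln n)^3$ from those of all the other factors. Two applications of (\ref{mix}) show that it is smaller than any power of $1/n$. In each remaining term the factors form at most $\nu$ clusters, so there are at most $C_\nu(MK)^\nu$ such terms. Each is at most $(2n^\delta s)^{2\nu}$ by H\"older's inequality. Markov's inequality with large $\nu$ gives (\ref{conc}).

By translation invariance we may take $y=y'=0$. Apply (\ref{conc}) with $s=1$ and $K=O(\ln^3n)$. Simultaneously for all intervals $I\subset(0,\ell']$, the sums of $F$ and of $F'$ over $I$ are $\prec\sqrt{|I|}$. So are the deviations of the singlon and carrier counts from $q|I|$ and $q'|I|$. This settles all the counting conditions.

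It also shows that singlon number $\lfloor qih\rfloor$ and carrier number $\lfloor q'ih\rfloor$ lie at a distance $\prec\sqrt\ell=n^{3/2}$ from the site $ih$. Let $\tilde A_i$ and $\tilde B_i$ be the sums of $F$ and $F'$ over the \emph{sites} in $((i-1)h,ih]$. Then $\tilde A_i,\tilde B_i\prec n$. The differences $A_i-\tilde A_i$ and $B_i-\tilde B_i$ each consist of two sums over intervals of length $\prec n^{3/2}$, so they are $\prec n^{3/4}$. Therefore
\[
S(0,0)-\sum_{i=1}^n\tilde A_i\tilde B_i\prec n^{11/4}.
\]
By (\ref{mix}), $\EE\tilde A_i\tilde B_i=\Gamma h+O(1)$. Apply (\ref{conc}) to the centered products, with $M=n$, $K=3$ and $s=n^2$. Their sum is $\prec n^{5/2}$. We conclude that
\begin{equation}
S(0,0)-\Gamma n^3\prec n^{11/4}.
\end{equation}
For independent copies the same argument applies with $\EE\tilde A_i\tilde B_i=0$, and it gives $S(0,0)\prec n^{11/4}$. Since $\Gamma\ne0$, both claims follow. \hfill$\square$

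\subsection{4. Many windows give exponential accuracy}

For an integer $r\ge r_0=4\ell'$, put $M=\lfloor r/4\ell'\rfloor$. We say that an integer $j$ \emph{passes at scale $r$} if there are $M$ matches $(k_i,l_i)$ with
\begin{equation}
|k_i-j|\le r,\qquad|l_i+\theta j|\le r,\qquad k_{i+1}\ge k_i+3\ell,\qquad l_{i+1}\ge l_i+3\ell .
\end{equation}
Here $j$ is a trial value for the displacement of the word. After the swap (\ref{shift}), $j$ passes exactly when $j+1$ passed before.

Let $\mathcal G_r$ be the event that, at scale $r$, every $j$ with $|j|\le r/2$ passes and no $j$ with $3r\le|j|\le3r+2$ passes.

\medskip\noindent
{\it Lemma 3.} If $\ell$ is fixed and large enough, then $\PP(\mathcal G_r\text{ fails})\le Ce^{-\gamma r}$.

\medskip\noindent
{\it Proof.} Consider the $2M$ sites $y=0,\ell',\dots,(2M-1)\ell'$. They satisfy $0\le k(y),l(y)\le r/2$. If $M$ of them are good, their matches make every $j$ with $|j|\le r/2$ pass. By (\ref{dec}) and Lemma 2, the probability that $M$ of them fail to be good is at most $\binom{2M}{M}(\kappa^4\ell^{-3})^M$. This is at most $e^{-M}$ for large $\ell$.

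Now suppose that some $j$ with $3r\le|j|\le3r+2$ passes. Let $y_i$ be the site of singlon $k_i$, and $y_i'$ the site of carrier $l_i$. Each pair $(y_i,y_i')$ is suspect. Both sequences of sites increase in steps of at least $3\ell$.

If $j>0$, then $k_i\ge2r$, so $y_i\ge2r$. We also have $y_i'\le r$: in case (A) because $y_i'=l_i$, and in case (B) because $l_i<0$. If $j<0$, we find in the same way that $y_i\le-2r$ and $y_i'\ge-r$. As $r\ge3\ell$, the $2M$ windows $J_{y_i},J_{y_i'}$ are disjoint in both cases.

All the indices have absolute value at most $5r$. By (\ref{dens}), outside an event of probability $Ce^{-\gamma r}$ all the sites lie in $[-Br,Br]$, where $B=\lceil12/\pi_0\rceil$. Since $M\ge r/8\ell'$, the number of ways to choose the two increasing sequences is at most
\[
\binom{2Br+1}{M}^2\le(C_1\ell)^{2M},
\]
with $C_1$ independent of $\ell$. For each choice with disjoint windows, (\ref{dec}) and Lemma 2 bound the probability that all $M$ pairs are suspect by $(\kappa^8\ell^{-3})^M$. The total is $(C_1^2\kappa^8/\ell)^M$, which is at most $e^{-M}$ for large $\ell$. Fixing such an $\ell$ proves the lemma. \hfill$\square$

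\subsection{5. Construction of $D_x$}

Let $R_*$ be the least $R\ge r_0$ such that $\mathcal G_r$ holds for all $r\ge R$. By Lemma 3, $\PP(R_*>r)\le Ce^{-\gamma r}$. For each $j$, let $R(j)$ be the least $R\ge r_0$ such that $j$ passes at all scales $r\ge R$, with $R(j)=\infty$ if there is none.

We have $R(0)\le R_*$. If $|j|\ge3R_*$, then $j$ fails at the scale $\lfloor|j|/3\rfloor\ge R_*$, so $R(j)>R_*$. Hence $R(j)$ almost surely has a smallest minimizer $\Delta$, and
\begin{equation}
|\Delta|<3R_*.
\label{Delta}
\end{equation}
The swap (\ref{shift}) changes $\Delta$ to $\Delta-1$. Swaps on other bonds leave it unchanged.

Number the spacers in the same way as the singlons. Let $w_k$ and $w'_l$ be the occupations, by the chosen species, of singlon $k$ and spacer $l$. Define
\begin{equation}
D=\sum_{k=1}^{\Delta}w_k-\sum_{l=1-\Delta}^{0}w'_l ,
\end{equation}
with the convention $\sum_{i=a}^{b}=-\sum_{i=b+1}^{a-1}$ for $b<a$. Then $|D|\le|\Delta|$, so $D$ has an exponential moment. The swap (\ref{shift}) carries a net number $w_1-w_0'$ of fermions to the left of the bond, and it changes $D$ by $-(w_1-w'_0)$. The sum of the two is unchanged. We define $D_x$ by translating this construction to the bond $(x,x+1)$.

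{\it Locality.} Define $R^{(s)}(j)$ like $R(j)$, but using only the scales $r\le s$. Suppose that $R_*\le s/6$. Every $j$ with $|j|<3R_*$ passes at all scales $r\ge6R_*$, so $R^{(s)}(j)=R(j)$ for these $j$. For $3R_*\le|j|\le s$ we have $R^{(s)}(j)>R_*$ as before. Thus $\Delta$ is also the smallest minimizer of $R^{(s)}(j)$ over $|j|\le s$.

This minimizer, and the resulting value of $D$, depend only on letters with indices of absolute value at most $2s+\ell$. Choose $s$ to be a small fixed fraction of $r$. By (\ref{dens}), these letters are determined by the sites in $[-r,r]$, except with probability $Ce^{-\gamma r}$. Let $D^{(r)}$ be the value so computed, or zero if those sites do not suffice. Then $|D^{(r)}|\le r$ and $\PP(D\ne D^{(r)})\le Ce^{-\gamma r}$. The Cauchy--Schwarz inequality gives
\begin{equation}
\EE(D-D^{(r)})^2\le Ce^{-\gamma r}.
\label{approx}
\end{equation}

{\it The finite chain.} Let $\tilde\PP$ be the law of the infinite chain with the bonds $(0,1)$ and $(L,L+1)$ removed. By (\ref{cut}), $\tilde\PP\le\kappa^2\PP$. Under $\tilde\PP$ the sites $1,\dots,L$ have exactly the disorder averaged law of the diagonal of $\rho$, and the exterior is independent of them. We define the operators $D_x$ and $D_x^{(r)}$ of the theorem by averaging the functions above over the exterior.

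For almost every disorder realization and exterior, $N_x+D_x$ is invariant under all swaps inside the chain. Since these swaps connect each sector, (i) follows. Jensen's inequality and $\tilde\PP\le\kappa^2\PP$ turn (\ref{Delta}) and (\ref{approx}) into (ii) and (iii). This proves the theorem. \hfill$\square$

\subsection{6. The two variance bounds}

{\it Upper bound used in (\ref{kubo}).} Approximate $D_x$ and $D_y$ using (\ref{approx}) with $r=\lfloor|x-y|/3\rfloor$, and apply (\ref{mix}). This gives $|{\rm Cov}_\PP(D_x,D_y)|\le Ce^{-\gamma\sqrt{|x-y|}}$. Take $\mathcal D_0=\sum_x\EE D_x$. Jensen's inequality then yields $\overline{\langle(\mathcal D-\mathcal D_0)^2\rangle}\le\kappa^2\,{\rm Var}_\PP(\sum_xD_x)\le CL$.

{\it Lower bound used in (\ref{memory}).} Staggered sign changes of $c_x$ and $d_x$ make $t_c,t_d\le0$. Up to a constant we can then write $\cH=\cH_{\rm site}-\sum_bT_b$, where $\cH_{\rm site}$ is a sum of diagonal on-site terms and each bond operator $T_b$ has nonnegative entries. Expand $e^{-\cH}$ in a Dyson series in the $T_b$, and group the terms by the set $\mathcal A$ of bonds that occur. This writes the diagonal of $\rho$ as a mixture over $\mathcal A$.

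Given $\mathcal A$, a site that touches no bond of $\mathcal A$ is independent of the rest and has the single-site law. The variance of its occupation is at least some $v_0>0$. The probability that a given site is untouched is the ratio of the partition functions without and with its adjacent $T_b$, which is at least $e^{-2\max_b\|T_b\|}$. Conditioning on $\mathcal A$, we find that the variance of $N_I$ is at least $v|I|$, with $v=v_0e^{-2\max_b\|T_b\|}$, for every realization of the disorder.

\end{document}
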